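# Which Faraday wave patterns can weakly nonlinear theory select in a viscous fluid?

Claude

*Autonomous unpublished manuscript*

## Abstract

Complex Faraday patterns are usually attributed to three-wave interactions with a weakly damped mode. Rules for choosing a drive that favours a given pattern rest on small viscosity or on model equations. For the Navier–Stokes equations, the cubic coefficients have been computed one drive at a time.

Here we determine what these coefficients can be. In any fluid layer, whatever its viscosity, depth and positive surface tension, multi-frequency forcing can bring the self-coupling coefficient and the cross-coupling function arbitrarily close to any prescribed number and any prescribed continuous function, away from zero angle. The flat state remains marginal on a single circle of wavevectors, and no new weakly damped mode is needed. It follows that every hexagonal superlattice pattern and every $2N$-fold quasipattern is selected by the cubic amplitude equations for some drive. The mechanism is a three-wave interaction with a mode that is damped over the whole period but amplified during a small part of it.

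## 1. Introduction

Shaking a fluid layer with several frequencies can produce quasipatterns (Edwards & Fauve 1994) and superlattice patterns (Kudrolli, Pier & Gollub 1998). In the explanation of Silber, Topaz & Skeldon (2000), two critical waves at an angle $\theta$ drive a third wave whose Floquet multiplier is close to $+1$. The third wave then makes a large contribution to the cross-coupling coefficient $b(\theta)$.

Porter, Topaz & Silber (2004) and Topaz, Porter & Silber (2004) turned this idea into design rules, assuming weak damping and forcing. Rucklidge & Silber (2009) used such rules to design patterns in a model equation. Recent work on the resulting dynamics also uses a model (Pinkney, Rucklidge & Beaume 2026).

Less is known for the Navier–Stokes equations. The coefficients can be computed for a given drive (Chen & Viñals 1999; Skeldon & Guidoboni 2007), and Skeldon & Porter (2011) found that the resonances fade when the viscosity is too large. Huepe et al. (2006) used the waveform to control the linear instability of a shallow viscous layer. Skeldon & Rucklidge (2015), hereafter SR, compared computed coefficients with the two- and three-frequency experiments of Ding & Umbanhowar (2006). They concluded that three-wave interactions stabilise the complex patterns observed. Their comparison was complicated by bistability and by nearby bicritical points, since the weak damping that favours these patterns also undermines a theory with one critical circle.

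In this paper we prove that three-wave interactions can stabilise all such patterns in the amplitude equations of every viscous layer, without approaching a bicritical point. More strongly, the attainable cubic coefficients are dense among all possible ones (Theorem 7).

The construction uses intervals of reversed gravity, whose role in viscous Faraday waves was stressed by Cerda & Tirapegui (1998). It also uses impulses, as in Bechhoefer & Johnson (1996) and Catllá, Porter & Silber (2005). In a different setting, Ducimetière, Boujo & Gallaire (2021) built amplitude equations on large non-normal gain instead of weak damping.

Section 2 sets out the equations and section 3 gives the linear tools. Section 4 shows that the required quadratic interactions do not vanish. The main results are in section 5.

## 2. Equations

We use the non-dimensional problem of SR. A horizontally infinite layer lies between a no-slip bottom $z=-h$ and a free surface $z=\zeta$. The viscosity is $C>0$, the surface tension is $B>0$, and the effective gravity is $1+f(t)$.

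A *drive* is a bounded periodic $f$ of mean zero. It is *multi-frequency* if it is a finite sum $\sum_j a_j\cos(j\omega t+\phi_j)$. A *pulse* is a bounded function on a finite time interval, with any mean.

Put $\mathbf N=(-\nabla\zeta,1)$ and $P=(1+f)\zeta-B\mathcal H$, where $\mathcal H$ is twice the mean curvature. With $\mathbf D$ the rate of strain, the solenoidal velocity $u$ satisfies

$$
\zeta_t=u\cdot\mathbf N,\qquad 
\int_{\rm fluid}\big[(u_t+u\cdot\nabla u)\cdot v+2C\,\mathbf D(u):\mathbf D(v)\big]+\int P\,v\cdot\mathbf N\,dx\,dy=0 \tag{2.1}
$$

for all solenoidal $v$ vanishing on the bottom.

We flatten the layer by $z=z'+\zeta(1+z'/h)$. Following Beale (1984), we transform $u$ and $v$ so that fluxes are preserved. They remain solenoidal, and $u\cdot\mathbf N$ becomes the vertical velocity at the top. A horizontal Fourier mode of wavenumber $k$ then obeys

$$
\dot\zeta=\langle p,u\rangle,\qquad \dot u+\mathcal Su+g\zeta p=\text{nonlinear terms},\qquad g=1+f+Bk^2 . \tag{2.2}
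$$

Here $\mathcal S$ is the self-adjoint Stokes operator defined by the viscous term in (2.1). The field $p$ is the gradient of $e^{i\mathbf k\cdot\mathbf x}\cosh k(z+h)/\cosh kh$, and

$$
\|p\|^2=K(k):=k\tanh kh,\qquad \mathcal S\ge c(1+k^2). \tag{2.3}
$$

The inequality is Korn's inequality for a layer (Beale 1981). Throughout, $c$ denotes a positive constant. When $g$ is constant and positive, the energy $g|\zeta|^2+\|u\|^2$ decreases and linear solutions decay exponentially.

The state of a mode consists of $\zeta$ and a horizontal velocity profile in $H^1(-h,0)$ that vanishes at the bottom. Modes of equal wavenumber are identified by rotation. Solving (2.1) order by order assigns to each pulse a map

$$
U\mapsto MU+\tfrac12Q(U,U)+\tfrac16Q_3(U,U,U). \tag{2.4}
$$

These operators are bounded. Indeed, each order is a linear parabolic problem in $z$, with body force and normal stress in $L^2$ and tangential stress in $H^{1/4}_t$. The trace theorem (Lions & Magenes 1972) removes the tangential stress, and self-adjointness of $\mathcal S$ gives a solution in $H^1_tL^2_z\cap L^2_tH^2_z$. Such solutions supply data of the same class at the next order.

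The operators depend analytically on non-zero wavevectors. Since $f$ enters through a Volterra term, they are also entire functions of $f\in L^2$. We may therefore use complex pulses as an auxiliary device, treating the modes $\pm\mathbf k$ as independent.

The linear propagator $M(k)$ is smoothing and compact, so its eigenvalues may be studied in the energy norm. For real $f$ they occur in conjugate pairs.

## 3. What can be arranged at the linear level?

### 3.1 Regular onset

For a drive of period $T$, let $\gamma_f(k)$ be $T^{-1}$ times the logarithm of the spectral radius of $M(k)$. This growth rate is continuous in $k$. It is finite because transverse shear modes always supply a positive multiplier.

We call $f$ *regular at $k_c$* if the following hold.

1. All multipliers for $k>0$ lie inside the unit circle, except for a simple multiplier $-1$ at $k=k_c$.
2. The logarithm $\ell(k)$ of the modulus of this multiplier has $\ell''(k_c)<0$.
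3. There are drives $g_1,g_2$ of the same period such that, for $f+\sigma_1g_1+\sigma_2g_2$, the Jacobian $\partial(\ell,\ell')/\partial(\sigma_1,\sigma_2)$ at $k_c$ is non-singular.

This is an ordinary subharmonic threshold at which the growth rate and the preferred wavenumber can be adjusted independently. The next two statements are proved in appendices A and C.

**Lemma 1.** *For each $F$ there is a compact interval in $(0,\infty)$ outside which every wavenumber is stable under every drive with $|f|\le F$, whatever its period.*

**Proposition 2.** *(a) Suppose a drive has no multiplier outside the unit circle, and at most one on it at each wavenumber, counting multiplicity. Then there are regular drives with $k_c$ arbitrarily close to any chosen one of its marginal wavenumbers.*

*(b) Every layer has regular drives with $k_ch$ arbitrarily small.*

### 3.2 Amplifying a chosen wavenumber

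Call a right or left eigenvector of a pulse *undamped* if its eigenvalue has modulus at least one. The pulse may be complex.

**Lemma 3.** *Let $\varphi$ and $\psi$ be undamped right and left eigenvectors at the same wavenumber, possibly of different pulses. Then $\psi M\varphi\ne0$ for an open dense set of real pulses of any given duration.*

*Proof.* Let $L$ be the linear generator for $f=0$. The $\zeta$-component of $e^{tL}\varphi$ is analytic for $t>0$. If it vanished identically, the evolution of $\varphi$ would be independent of $f$ and would decay, which is impossible. By Duhamel's formula, the same argument applies to $\zeta^*(t)=\psi e^{tL}(0,p)$.

The derivative of $\psi M\varphi$ at $f=0$ is $-\int_0^T\delta f(t)\,\zeta(t)\zeta^*(T-t)\,dt$. Hence $\psi M\varphi$ is a non-zero analytic function of $f$. ∎

We shall repeatedly use a fact about nearly rank-one operators. Suppose $M=\Lambda\,v\otimes v^*+O(1)$, with $v,v^*$ bounded, and put $t=v^*v$. The large eigenvalues $z$ solve

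$$
z=\Lambda\,[\,t+O(1/z)\,]. \tag{3.1}
$$

If $|\Lambda t^2|\gg1$, Rouché's theorem gives one simple eigenvalue $\Lambda t+O(1/t)$, and all the others are $O(1/t)$. When the data are analytic in parameters, these estimates can be differentiated.

For constant $f$, the dispersion relation is

$$
D_k(s):=s/Y_k(s)+g=0,\qquad Y_k(s)=\langle p,(s+\mathcal S)^{-1}p\rangle . \tag{3.2}
$$

Appendix B shows that $sY_k(s)=K(k)+O(|s|^{-1/2})$ for large $s$ in any closed sector excluding the negative axis.

If $g<0$, the generator is self-adjoint in the norm $|g||\zeta|^2+\|u\|^2$ and negative on the subspace $\zeta=0$. It has exactly one positive eigenvalue $s(k)$, and the rest are negative. Let $e_k,e_k^*$ be the eigenvectors for $s(k)$, with $e_k^*e_k=1$.

An impulse $f=\tau\delta(t)$ acts as $I-\tau E$, where $E(\zeta,u)=(0,\zeta p)$. When it follows a constant stage, it is a limit in norm, with derivatives in $k$ and $\tau$, of narrow bounded pulses. The $\zeta$-component of the resolvent applied to $(0,p)$ is $1/D_k$, so

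$$r(k):=e_k^*Ee_k=1/D_k'(s(k)).$$

For $1+f=-G$ and $G\to\infty$,

$$
s(k)\sim\sqrt{GK(k)},\qquad r(k)\sim\tfrac12\sqrt{K(k)/G}, \tag{3.3}
$$

together with their $k$-derivatives, on compact ranges of $k$. Both are therefore strictly increasing there.

**Lemma 4.** *Let $0<\kappa_0<1<\hat\kappa$. There is a pulse $\mathsf A$ with the following properties.*

*(i) At $k=1$ it has a simple dominant eigenvalue $\rho$ with $|\rho|>1$.*

*(ii) Near $\hat\kappa$ it has a simple dominant eigenvalue $\mu(k)<0$, with $\mu'\neq0$ and $|\mu(\hat\kappa)|>\rho^2$.*

*(iii) Its spectral radius is less than $|\mu(\hat\kappa)|$ on $[\kappa_0,\hat\kappa)$.*

*Proof.* Fix a large $G$. Apply gravity $-G$ for a long time $T$, and then an impulse $\tau$. This gives (3.1) with $\Lambda=e^{s(k)T}$ and $t=1-\tau r(k)$.

Choose $s_*<s(1)$ with $s(1)<2s_*<s(\hat\kappa)$, and choose $\tau$ so that $\Lambda t=-e^{s_*T}$ at $k=1$. Then $\Lambda t^2\to\infty$ there, so $\rho\sim-e^{s_*T}$.

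Also $\tau\to1/r(1)$. Near $\hat\kappa$ we therefore have $\mu\sim e^{s(k)T}[1-r(k)/r(1)]$, which is negative and strictly decreasing. At smaller $k$ the spectral radius is $O(e^{s(k)T})$. Thus (i)–(iii) hold for large $T$, and they persist when the impulse is replaced by a narrow pulse. ∎

### 3.3 Restoring the threshold

From now on the unit of length is chosen so that $k_c=1$. For a regular drive $f$, put $f_\sigma=f+\sigma_0+\sigma_1g_1+\sigma_2g_2$.

**Lemma 5.** *Let $W_n$ be uniformly bounded pulses with $\int W_n=o(n)$ and $\log\|M_{W_n}\|\le o(n)$ on compact ranges of $k$. Suppose that, in a complex neighbourhood of $k=1$,*

$$M_{W_n}=\Lambda_n(k)\,[\,v(k)\otimes v^*(k)+o(1)\,],$$

*where the factors are analytic and $v,v^*$ pair non-trivially with the critical eigenvectors of $f$. Suppose that $L_n=\log|\Lambda_n|$ has $L_n(1),L_n'(1)=o(n)$ and $L_n''\le o(n)$ for real $k$ near $1$.*

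*Then for large $n$ there is*

$$\sigma=O\Big(\big[1+|\textstyle\int W_n|+|L_n(1)|+|L_n'(1)|\big]/n\Big)$$

*such that $n$ periods of $f_\sigma$, followed by $W_n$, form a drive that is regular at $1$, except possibly for the sign of its critical multiplier.*

*Proof.* Choose $\sigma_0$ to make the mean zero. By (3.1), near $k=1$ there is a simple dominant multiplier $\Lambda$ with

$$
\log|\Lambda|=n\ell(k,\sigma)+L_n(k)+O(1), \tag{3.4}
$$

where the last term has bounded derivatives. Divide by $n$. Condition 3 and the implicit function theorem give $\sigma_1,\sigma_2$ for which (3.4) and its $k$-derivative vanish at $k=1$, and condition 3 is inherited.

The function (3.4) is strictly concave on a fixed neighbourhood of $1$. Elsewhere in the compact interval of Lemma 1, the period map has norm at most $e^{-cn+o(n)}$. ∎

For these drives the period map is $\Lambda$ times a bounded projection, plus $o(1)$, near $k=1$. It is $o(1)$ elsewhere. So when $\Lambda<0$, the inverse $(I-M)^{-1}$ is bounded uniformly in $n$ on compact ranges of $k$.

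## 4. Three-wave interactions close to onset

### 4.1 The amplitude equations

At a regular onset the response is subharmonic, so the cubic amplitude equations have no quadratic terms:

$$
\dot A_j=A_j\Big(\lambda+a|A_j|^2+\sum_{l\ne j}b(\theta_{jl})|A_l|^2\Big). \tag{4.1}
$$

Here $\theta_{jl}\in(0,\pi/2]$ is the angle between two wave directions. Rescaling the critical eigenvector multiplies $a$ and $b$ by a common positive number.

To obtain $b$, divide the period into successive pulses, labelled by $t$. Let $\varphi_t$ and $\psi_t$ be the critical Floquet solution and its adjoint, with $\psi_t\varphi_t=1$. Two critical waves $\mathbf k_1,\mathbf k_2$ drive a wave of wavenumber $\kappa=|\mathbf k_1+\mathbf k_2|$. This wave is the periodic solution of

$$
y_{t+1}=M_t(\kappa)y_t+Q_t(\varphi_t,\varphi_t), \tag{4.2}
$$

which is unique because $+1$ is not a multiplier. It combines with $-\mathbf k_2$ to act on $\mathbf k_1$. Collecting the terms in $A_1|A_2|^2$ in the period map gives

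$$
b(\theta)=b_0(\theta)+\beta\big(2\cos\tfrac\theta2\big)+\beta\big(2\sin\tfrac\theta2\big), \tag{4.3}
$$

where

$$
b_0=\sum_t\psi_{t+1}Q_{3,t}(\varphi_t,\varphi_t,\varphi_t),\qquad \beta(\kappa)=\sum_t\psi_{t+1}Q_t(\varphi_t,y_t). \tag{4.4}
$$

There is no second-order term at wavevector zero. Volume is conserved, and a standing wave drives no uniform flow because it is invariant under rotation by $\pi$. The same calculation gives $2a=b_0(0)+\beta(2)$. We adopt the convention $b(0)=2a$.

### 4.2 Can the interaction always be switched on?

The three-wave interaction has two halves. A pulse acts on them by

$$
(\varphi,y)\mapsto\big(M\varphi,\;My+Q(\varphi,\varphi)\big), \tag{4.5}
$$

$$
(\varphi,y,\chi)\mapsto\big(M\varphi,\;My,\;M\chi+Q(\varphi,y)\big). \tag{4.6}
$$

For $\theta\in[0,\pi/2]$, put $\kappa=2\cos(\theta/2)$, $K=K(1)=\tanh h$ and $x=\sqrt{K(\kappa)/K}$. Then $\kappa<x^2<\kappa^2$, so $1<x<2$. Define

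$$
\Delta(\theta)=x^2+2-\frac{2+x^2\cos\theta}{K^2}. \tag{4.7}
$$

Three properties follow at once:

- $\Delta(0)<0$ at every depth.
- $\Delta<0$ at every angle if $K^2\le1/3$.
- $\Delta>0$ whenever $\cos\theta<K^2-\sqrt2(1-K^2)$.

**Lemma 6.** *Suppose $\Delta(\theta)\ne0$. Let $e^*$ and $\psi$ be undamped left eigenvectors at wavenumbers $\kappa$ and $1$. Let $q$ denote any bounded bilinear form.*

*(a) If $\varphi$ is initially an undamped eigenvector, some real pulse acting by (4.5) makes $e^*y+q(\varphi,\varphi)\neq0$.*

*(b) If $\varphi$ and $y$ are initially undamped eigenvectors, some real pulse acting by (4.6) makes $\psi\chi+q(\varphi,y)\ne0$.*

*Proof.* Suppose the expression vanishes after every real pulse. By analyticity it vanishes after every complex pulse.

Consider constant gravity $-G$, with $G$ large and positive imaginary. By (3.2), the wavenumbers $1$ and $\kappa$ each have exactly one eigenvalue in the closed right half-plane, namely

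$$s_1\sim\sqrt{GK},\qquad s_3\sim x\sqrt{GK}.$$

By Lemma 3, a preliminary pulse gives the initial eigenvectors non-zero components along these growing modes. A final pulse, which we absorb into the expression, ensures that $e^*$ or $\psi$ does not annihilate the corresponding growing mode.

Two surface waves $e^{st}$ and $e^{s't}$ of unit amplitude force the dispersion relation of their sum mode as follows:

$$D(s+s')\,\zeta+N(s,s')=0.$$

The kernel $N$ does not involve $f$. Write $N_2$ for the kernel in (4.5) and $N_1$ for that in (4.6). Appendix B shows that, at all the arguments used below,

$$
N_2=\xi_1(s+s')^2-\xi_2ss'+o(|G|),\qquad N_1=\xi_2\,s(s+s')+\xi_1s'^2+o(|G|), \tag{4.8}
$$

where

$$\xi_1=1-\frac{1+\cos\theta}{x^2K^2},\qquad \xi_2=1+\frac{\cos\theta}{K^2}.$$

Note that $\Delta=2x^2\xi_1-(x^2-2)\xi_2$, and that $D_k(s)=s^2/K(k)-G+o(|G|)$.

(a) Run the constant stage for a long time and rescale. Since $\mathrm{Re}\,2s_1>\mathrm{Re}\,s_3$, the state tends to the exact solution with surface displacements

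$$e^{s_1t}\qquad\text{and}\qquad-\frac{N_2(s_1,s_1)}{D_\kappa(2s_1)}e^{2s_1t}.$$

By homogeneity and continuity, the expression vanishes on every state reachable from this solution.

Add a small, smooth, compactly supported $\delta f$, and take Laplace transforms of the first variations. The surface displacements satisfy

$$
D_1(s)\,\widehat{\delta\zeta_1}=-\widehat{\delta f}(s-s_1),
$$

$$
D_\kappa(s)\,\widehat{\delta\zeta_\kappa}=\widehat{\delta f}(s-2s_1)\left[\frac{N_2(s_1,s_1)}{D_\kappa(2s_1)}+\frac{2N_2(s_1,s-s_1)}{D_1(s-s_1)}\right].
$$

At $s=s_3$ the bracket tends, as $|G|\to\infty$, to

$$
K\left[\frac{x^2(4\xi_1-\xi_2)}{4-x^2}+\frac{2\{x^2\xi_1-(x-1)\xi_2\}}{x(x-2)}\right]=-\frac{K\Delta}{x(x+2)}\neq0 .
$$

So for suitable $\delta f$, the transform of $e^*\delta y$ has a pole at $s_3$. The transform of the variation of $q$ is regular there, because $s_3-s_1$ is not an eigenvalue at wavenumber $1$. The two cannot cancel, which is a contradiction.

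(b) In the same way we reach the exact solution with displacements $e^{s_1t}$, $e^{s_3t}$ and $-N_1(s_1,s_3)e^{(s_1+s_3)t}/D_1(s_1+s_3)$. The variation of the last satisfies

$$
D_1(s)\,\widehat{\delta\zeta}=\widehat{\delta f}(s-s_1-s_3)\left[\frac{N_1(s_1,s_3)}{D_1(s_1+s_3)}+\frac{N_1(s-s_3,s_3)}{D_1(s-s_3)}+\frac{N_1(s_1,s-s_1)}{D_\kappa(s-s_1)}\right].
$$

At $s=s_1$ the bracket tends to

$$
K\left[\frac{(1+x)\xi_2+x^2\xi_1}{x(x+2)}+\frac{(1-x)\xi_2+x^2\xi_1}{x(x-2)}-\xi_2\right]=\frac{K\Delta}{x^2-4}\ne0 .
$$

The variation of $q$ is again regular, because $s_1-s_3$ is not an eigenvalue at wavenumber $1$ and $0$ is not one at $\kappa$. We took $G$ imaginary precisely to keep $s_1-s_3$ away from the viscous spectrum on the negative axis. The pole at $s_1$ gives a contradiction. ∎

## 5. Attainable coefficients and patterns

**Theorem 7.** *Let $f_0$ be regular at $k_c=1$, and let $\Theta\subset(0,\pi/2]$ be a compact set on which $\Delta\neq0$. Prescribe a real number $a_*$, a continuous real function $b_*$ on $\Theta$, a compact set $\mathcal K\subset(0,\infty)$ and $\varepsilon>0$.*

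*Then there is a multi-frequency drive $f$, regular at the same wavenumber, such that for a suitable normalisation of the critical mode*

$$
|a-a_*|+\max_\Theta|b-b_*|<\varepsilon,\qquad \gamma_f<\gamma_{f_0}+\varepsilon\ \text{ on }\mathcal K .
$$

*Every layer has a regular drive $f_0$ for which $\Delta$ has no zero, so that $\Theta$ is unrestricted.*

The last sentence follows from Proposition 2(b), by taking $\tanh^2k_ch\le1/3$. Deep layers are covered too. If $k_ch\ge4$, then $\Delta>0$ at all angles from $5^\circ$ to $90^\circ$.

For the proof, put $\Theta_0=\Theta\cup\{0\}$, and fix $\kappa_0\in(0,1)$ with $\kappa_0\le2\sin(\theta/2)$ on $\Theta$. Let $\mathcal F$ be the set of drives that are regular at $1$ and satisfy the bound on $\gamma_f$. Let $\mathcal C$ be the closure in $C(\Theta_0)$ of the positive multiples of their coefficients $b$. We shall show that $\mathcal C$ is the whole space.

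### 5.1 A single burst of amplification

**Lemma 8.** *Let $\hat\theta\in\Theta_0$ and $\hat\kappa=2\cos(\hat\theta/2)$, and take $\mu$ from Lemma 4. For a sufficiently short interval $J=[\hat\kappa-\delta,\hat\kappa]$ there are a continuous function $w$ without zeros on $J$, a number $R<|\mu(\hat\kappa)|$, and drives in $\mathcal F$, one for each large $m$, with coefficients*

$$
b_m(\theta)=\sum_{\kappa}w(\kappa)\mu(\kappa)^m+O(R^m). \tag{5.1}
$$

*The sum is over those of $2\cos(\theta/2)$ and $2\sin(\theta/2)$ that lie in $J$. The estimate is uniform for $\theta\in\Theta_0$ with $\theta\ge\hat\theta$.*

*Proof.* Put $n=m^2$. One period of the new drive consists, in order of time, of

$$
(f_{0,\sigma})^n,\quad (f_0)^n,\quad \mathsf P,\quad \mathsf A^m,\quad \mathsf P',\quad (f_0)^{n'}. \tag{5.2}
$$

Powers denote repetition, and $n'$ is $n$ or $n+1$.

Let $\varphi^0,\psi^0$ be the critical eigenvectors of $f_0$, and let $y^0(\kappa)$ be its periodic second-order response. Let $v,v^*$ and $e,e^*$ be the dominant eigenvectors of $\mathsf A$ at $1$ and at $\kappa\in J$. Each pair is normalised to have product one.

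*Choice of $\mathsf P$ and $\mathsf P'$.* Apply $\mathsf P$ to $(\varphi^0,y^0)$ by (4.5). On the resulting state evaluate

$$
\alpha_2=e^*y+\sum_{j\ge0}\mu^{-j-1}e^*Q_{\mathsf A}\big(M_{\mathsf A}^j\varphi,M_{\mathsf A}^j\varphi\big). \tag{5.3}
$$

Next put $\chi_{\mathsf A}=(\rho\mu-M_{\mathsf A}(1))^{-1}Q_{\mathsf A}(v,e)$, and apply $\mathsf P'$ to $(v,e,\chi_{\mathsf A})$ by (4.6). On the resulting state evaluate

$$
\alpha_1=\psi^0\chi+\sum_{j\ge0}(-1)^{j+1}\psi^0Q_{f_0}\big(M_{f_0}^j\varphi,M_{f_0}^jy\big). \tag{5.4}
$$

The first series converges because $|\mu|>\rho^2$. The second converges because $f_0$ damps the wavenumber $\kappa$.

By Lemma 6 we can choose the pulses so that $\alpha_1\alpha_2\ne0$ at $\hat\kappa$, and hence on a short interval $J$. By Lemma 3, a small further change gives

$$c_1=v^*M_{\mathsf P}\varphi^0\ne0,\qquad c_2=\psi^0M_{\mathsf P'}v\neq0.$$

*The linear problem.* Lemma 5 applies and gives $\sigma=O(m/n)$. Choose $n'$ so that the critical multiplier is $-1$. Since $\sigma\to0$ and the pulses occupy a fraction $O(1/m)$ of the period, the drive lies in $\mathcal F$ for large $m$.

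Normalise $\varphi_t$ to be $\varphi^0+O(e^{-cn})$ at the start of $\mathsf P$. It grows to order $|\rho|^m$ in the amplifier and keeps this size in the last stage. In the tuned first stage it decays geometrically back to order one. Throughout, $\|\psi_t\|\,\|\varphi_t\|=O(1)$.

Call a term *negligible* if it is $O(R^m)$ for some $R<|\mu(\hat\kappa)|$. Then $b_0=O(n\rho^{2m})$ is negligible. By (4.4), any negligible part of $y_t$ makes a negligible contribution to $\beta$.

*Wavenumbers near $1$.* Take a small fixed neighbourhood in which the continued eigenvalue satisfies $1<|\rho(\kappa)|<\rho^2$. By the tuning, the function $n\ell(\kappa,\sigma)+m\log|\rho(\kappa)|$ has bounded value and slope at $\kappa=1$. It is also concave, so

$$
e^{n\ell(\kappa,\sigma)}\,|\rho(\kappa)|^m=O(1). \tag{5.5}
$$

Hence propagators that start at the beginning of (5.2) are bounded throughout the period.

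Consider a source in (4.2) acting at a fraction $\vartheta$ of the way through the tuned stage. It has size $O(|\rho|^{2m(1-\vartheta)})$. By (5.5), its later gain within the period is $O(|\rho(\kappa)|^{m\vartheta})$. Its effect is therefore $O(\rho^{2m})$, as is the effect of each source in the later stages. Since $(I-M)^{-1}$ is bounded, the periodic solution is $O(n\rho^{2m})$, which is negligible.

*Other wavenumbers in $[\kappa_0,\hat\kappa]$.* Here the long stages contract by $e^{-cn}$, which outweighs any factor $e^{O(m)}$. So $y=y^0+O(e^{-cn})$ at the start of $\mathsf P$. If $\kappa\notin J$, Lemma 4(iii) shows that $y_t$ is negligible throughout.

If $\kappa\in J$, summing (4.2) shows that after $j$ repetitions of $\mathsf A$,

$$
\varphi=c_1\rho^j\,[v+O(e^{-cj})],\qquad y=\alpha_2\mu^j\,[e+O(e^{-cj})].
$$

The feedback accumulated in the amplifier obeys $\chi\mapsto M_{\mathsf A}\chi+Q_{\mathsf A}(\varphi,y)$. At the end of the amplifier it equals

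$$c_1\alpha_2(\rho\mu)^m[\chi_{\mathsf A}+O(e^{-cm})].$$

Just after $\mathsf P'$, the adjoint solution is $[\psi^0+O(e^{-cm})]/(c_1c_2\rho^m)$. New sources of $y$ after the amplifier are negligible. Adding the feedback during $\mathsf P'$ and the last stage therefore produces (5.4), and

$$
\beta(\kappa)=\frac{\alpha_1\alpha_2}{c_2}\,\mu^m+\text{negligible terms}.
$$

This proves (5.1), with $w=\alpha_1\alpha_2/c_2$. ∎

### 5.2 Combining drives

**Lemma 9.** *The set $\mathcal C$ is a convex cone.*

*Proof.* Let $f_1,f_2\in\mathcal F$ have coefficients $b^{(1)},b^{(2)}$. Run $n_1$ periods of $f_{1,\sigma}$ and $n_2$ periods of $f_2$, where $n_1$ and $n_2$ are both of order $n$. Join the two stages at both ends by fixed pulses from Lemma 3.

Lemma 5 gives $\sigma=O(1/n)$, and the parity of $n_2$ fixes the sign of the multiplier. For large $n$ the strict bound on the growth rate is inherited, so the new drive lies in $\mathcal F$.

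Let $\lambda_\sigma$ be the dominant multiplier of $f_{1,\sigma}$ at $k=1$. The tuning compensates for the fixed gain of the joining pulses. So $|\lambda_\sigma|^{n_1}$ tends to a positive limit that does not depend on $n_2/n_1$. In period $j$ of the first stage,

$$
\varphi_j=\lambda_\sigma^{j}\,[\varphi^{(1)}+O(\epsilon_j)],\qquad \psi_j=\lambda_\sigma^{-j}\,[\psi^{(1)}+O(\epsilon_j)],
$$

where $\epsilon_j=n^{-1}+e^{-cj}+e^{-c(n_1-j)}$ has bounded sum. Write $y_j=\lambda_\sigma^{2j}y^{(1)}+d_j$, where $y^{(1)}$ is the periodic response for $f_1$. Make the corresponding decomposition in the second stage.

The remainder $d_j$ obeys (4.2) with sources of bounded total size. The propagators and $(I-M)^{-1}$ are bounded, so $d_j=O(1)$. Summing its recurrence over the first stage gives $(I-M_{f_{1,\sigma}})\sum_jd_j=O(1)$. Hence $\sum_jd_j=O(1)$, and likewise in the second stage. The remainder thus contributes $O(1)$ to (4.4), uniformly for $\kappa\in[\kappa_0,2]$.

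Consequently

$$b=n_1C_1b^{(1)}+n_2C_2b^{(2)}+o(n),$$

where $C_1,C_2>0$ are the limiting mean-square amplitudes of the two stages. They do not depend on the ratio $n_2/n_1$, which is arbitrary. ∎

### 5.3 Proof of Theorem 7

Suppose that $\mathcal C\neq C(\Theta_0)$. By Lemma 9 and the Hahn–Banach theorem, there is a non-zero signed measure $\nu$ on $\Theta_0$ such that $\int b\,d\nu\ge0$ for all $b\in\mathcal C$.

Let $\hat\theta$ be the smallest point of its support, and apply Lemma 8. If $\hat\theta<\pi/2$, take $J\subset(\sqrt2,2]$, so that only $\kappa=2\cos(\theta/2)$ occurs in (5.1). If $\hat\theta=\pi/2$, then $\nu$ is a point mass and the two terms coincide, so we double $w$. In either case

$$
\sum_{m\ge m_0}z^m\int b_m\,d\nu=\int_{\kappa\in J}\frac{w\,(\mu z)^{m_0}}{1-\mu z}\,d\nu+H(z), \tag{5.6}
$$

where $H$ is holomorphic for $|z|<1/R$.

Pringsheim's theorem states that a power series with non-negative coefficients is singular at the positive point of its circle of convergence. The coefficients on the left of (5.6) are non-negative. Since $\mu<0$, the right side has no singularity on $[0,1/R)$. The series therefore converges for $|z|<1/R$.

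It follows that the integral in (5.6) has no jump across the negative axis inside this disc. The map $\theta\mapsto\mu$ is one-to-one and $w\ne0$. So by Stieltjes inversion, $\nu$ vanishes wherever $|\mu|>R$. This contradicts the choice of $\hat\theta$, and hence $\mathcal C=C(\Theta_0)$.

It remains to use only finitely many frequencies. Replace the drive, and its two tuning directions, by Fejér sums. These have mean zero, stay uniformly bounded and converge in $L^2$. By Lemma 1 only a compact range of $k$ matters, and there the operators in (2.4) converge with their $k$-derivatives. Condition 3 restores the threshold at $k=1$ with a vanishing correction. The strict inequalities in the theorem persist. ∎

### 5.4 Pattern selection

We compare patterns by the two criteria used in SR. These are stability in the amplitude equations and the value of the Lyapunov function

$$
\mathcal V=-\lambda\sum_jX_j+\tfrac12\sum_{j,l}c_{jl}X_jX_l .
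$$

Here $X_j=|A_j|^2$, $c_{jj}=-a$, $c_{jl}=-b(\theta_{jl})$ and $\lambda>0$. Phases are neutral at this order.

Let $\Sigma$ be one of the following sets of $N$ directions modulo $\pi$:

- $N$ equally spaced directions. These give stripes, squares, hexagons and, for $N\ge4$, the $2N$-fold quasipatterns.
- Two hexagonal triads offset by $\theta_s\in(0,\pi/6]$, with $\theta_s\ne\pi/9$. These include every periodic hexagonal superlattice, since those have rational $\cos\theta_s$.

**Corollary 10.** *Take any layer, any such $\Sigma$, and any sufficiently small $\theta_0>0$. Consider (4.1) on arbitrary sets of directions separated by at least $\theta_0$. There is a regular multi-frequency drive for which the following hold.*

*(i) The pattern containing all the modes of $\Sigma$ is supercritical. It is the only stable state built from those modes.*

*(ii) It is stable to a critical wave in any direction at least $\theta_0$ from $\Sigma$.*

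*(iii) Any stable state with equal or lower $\mathcal V$ has $N$ modes. Its directions agree with a rotation of $\Sigma$ to within any tolerance fixed in advance.*

*Proof.* Let $\mathcal D$ be the set of angles between distinct members of $\Sigma$. A set of directions with all its angles in $\mathcal D$ has at most $N$ members, with equality only for rotations of $\Sigma$. For equally spaced directions this is immediate. For two triads, reduce modulo $\pi/3$: three distinct classes would require $3\theta_s\equiv0$, which is excluded.

Call a set *compatible* if all its angles are within $\delta$ of $\mathcal D$. By compactness, for small $\delta$ compatible sets have at most $N$ members, and those with $N$ members are close to rotations of $\Sigma$.

Apply Theorem 7 with $\Theta=[\theta_0,\pi/2]$ and

$$a_*=-1,\qquad b_*(\theta)=-2\min\{1,\operatorname{dist}(\theta,\mathcal D)/\delta\}.$$

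On $\Sigma$, the matrix $(c_{jl})$ is $I+O(\varepsilon)$. So $\mathcal V$ is strictly convex in the $X_j$, with its minimum at $X_j=\lambda[1+O(\varepsilon)]$. This gives (i).

An added direction makes the set incompatible, so one of its couplings is at least $2-\varepsilon$. Its growth rate is then at most $-\lambda[1+O(\varepsilon)]$. This gives (ii).

At a stable equilibrium, $(c_{jl})$ is positive semidefinite on the active modes. These modes must therefore be compatible. If there are $n$ of them, then

$$\lambda\sum X_j=\sum c_{jl}X_jX_l\ge(1/n-\varepsilon)\Big(\sum X_j\Big)^2 .$$

Hence $\mathcal V=-\tfrac12\lambda\sum X_j\ge-\tfrac12\lambda^2[n+O(\varepsilon)]$. The pattern on $\Sigma$ has $\mathcal V=-\tfrac12\lambda^2[N+O(\varepsilon)]$. For small $\varepsilon$ this gives (iii). ∎

## 6. Discussion

SR found, for particular drives in a particular fluid, that three-wave interactions account for the stability of complex patterns. Theorem 7 shows that in every fluid these interactions can approximate any cubic coefficients whatever. The fading of resonances at large viscosity is thus a feature of the drives that have been examined, and is not imposed by the Navier–Stokes equations.

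In the usual estimate $b_{\rm res}=-\alpha_1\alpha_2/\lambda_2$, the large factor is the inverse damping rate of the third wave. In (5.1) it is replaced by $\mu^m$, the gain of that wave during part of the cycle. The bound on $\gamma_f$ shows that a wave can dominate pattern selection while being essentially as strongly damped as under the original drive. Floquet damping rates, which SR used to identify the relevant modes, cannot do so for general waveforms.

The results have several limits. The drives may have very long periods and large accelerations, and we have bounded neither. The range of amplitudes over which (4.1) applies is likely to be very small. The threshold is crossed by a small change of the waveform, and we do not claim that every smaller multiple of the drive is stable.

As in SR, stability refers to the cubic amplitude equations. Sideband perturbations, phase selection at higher order and the small divisors of exact quasipatterns are not treated. We also make no new comparison with experiment. A natural next question is how much of this freedom survives when the acceleration and the number of frequencies are limited.

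## Appendix A. Long and short waves

We prove Lemma 1. Put $Y=Y_k(0)$, $d=\langle u,\mathcal Su\rangle$ and $\eta=\zeta+\langle p,\mathcal S^{-1}u\rangle$. The linear part of (2.2) gives

$$\dot\eta=-gY\zeta .$$

*Small $k$.* By (2.3), $Y=O(k^2)$ and $|\eta-\zeta|=O(k)\|u\|$. Inserting a fixed horizontal profile in $Y=\sup_v|\langle p,v\rangle|^2/\langle v,\mathcal Sv\rangle$ gives $Y\ge ck^2$. For $V=|\eta|^2+k\|u\|^2$ we obtain

$$
\dot V\le-2gY|\eta|^2-ck\|u\|^2+O(k^2)|\eta|\,\|u\|\le[-2gY+O(k^3)]\,V .
$$

The constants depend only on $F$ and the layer. Since $g$ has mean at least one, $V$ decays.

*Large $k$.* Now $Y=O(1/k)$. The Cauchy–Schwarz inequality gives $|\dot\zeta|\le\sqrt{Yd}$ and $|\eta-\zeta|\le\sqrt{Yd}/(ck^2)$. For $V=\|u\|^2+Bk^2|\zeta|^2+|\eta|^2$,

$$
\dot V\le-2d-2gY|\zeta|^2+2\Big(1+F+\frac{gY}{ck^2}\Big)|\zeta|\sqrt{Yd}.
$$

The bracket is bounded while $g\to\infty$, so the right side is negative definite. ∎

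## Appendix B. The quadratic kernel

Let $U_{\mathbf k,s}=(s+\mathcal S)^{-1}p/Y_k(s)$. A unit surface wave $e^{i\mathbf k\cdot\mathbf x+st}$ has velocity $u=sU_{\mathbf k,s}$ and $P=-s/Y_k(s)$.

*Large $s$.* As in Kumar & Tuckerman (1994), the vertical component of $U$ has the form

$$
W=w_1\frac{\sinh k(z+h)}{\sinh kh}+w_2\frac{\sinh kz}{\sinh kh}+w_3e^{-q(z+h)}+w_4e^{qz},\qquad q^2=k^2+s/C .
$$

The conditions are $W=W'=0$ at the bottom, and $W=1$ and $W''+k^2W=0$ at the top. For large $s$ in a closed sector excluding the negative axis, $\mathrm{Re}\,q\ge c|q|$. The conditions then give

$$w_1=1+O(q^{-2}),\qquad w_2,w_3=O(q^{-1}),\qquad w_4=O(q^{-2}).$$

The normal stress condition is $k^2/Y_k=(s+3Ck^2)W'(0)-CW'''(0)$. It yields $1/Y_k=s/K(k)+O(|s|^{1/2})$. These estimates also hold for complex $k$ near a compact positive range.

*An exact formula.* Take two unit waves $(\mathbf k,s,u,P)$ and $(\mathbf k',s',u',P')$. Put $\mathbf l=\mathbf k+\mathbf k'$ and $S=s+s'$. By definition, $-N$ is the second-order value of $P$ that keeps the second-order displacement at $\mathbf l$ zero. This relation between $P$ and $\zeta$ does not depend on the coordinates, so we expand (2.1) directly about $z=0$.

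To second order, $v\cdot\mathbf N=v_3-\nabla\cdot(\zeta v_H)$, where $H$ denotes horizontal components. The second-order vertical velocity at the top is thus $i\mathbf l\cdot(u_H+u_H')$. Testing with $v=U_{-\mathbf l,S}$ eliminates the rest of the second-order flow and gives

$$
\begin{aligned}
N={}&\frac{i\mathbf l\cdot(u_H+u'_H)|_{0}}{Y_l(S)}+\int_{-h}^0(u\cdot\nabla u'+u'\cdot\nabla u)\cdot v\,dz\\
&+\Big[(su+s'u')\cdot v+2C\,\mathbf D(u+u'):\mathbf D(v)+iv_H\cdot(\mathbf kP+\mathbf k'P')\Big]_{z=0}.
\end{aligned}\tag{B1}
$$

*The limit.* Let $s,s',S$ all be of order $\Gamma\to\infty$, with arguments bounded away from $\pm\pi$. We also allow $s'=0$, for which $u'=P'=0$.

The fields $U$ are uniformly bounded, and they tend to potential flows on $-h<z\le0$. Their gradients converge in the interior and are bounded outside the bottom layer, so the viscous surface term is $O(\Gamma)$. In the bottom layer the gradient has an additional part of size $\Gamma^{1/2}e^{-c\Gamma^{1/2}(z+h)}$. This multiplies a vertical velocity that is $O(z+h)$, so $U\cdot\nabla U'$ is bounded.

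By dominated convergence, (B1) equals the same expression for potential flows with $C=0$, up to $o(\Gamma^2)$. That expression is the inviscid kernel, because the derivation applies equally to an inviscid fluid.

The inviscid kernel follows from the standard equations for the surface potential $\Phi$ (Craig & Sulem 1993). With $\mathsf K$ the operator of symbol $K(k)$, these are, to second order,

$$
\zeta_t=\mathsf K\Phi-\nabla\cdot(\zeta\nabla\Phi)-\mathsf K(\zeta\,\mathsf K\Phi),\qquad \Phi_t+P+\tfrac12|\nabla\Phi|^2-\tfrac12(\mathsf K\Phi)^2=0 .
$$

They give

$$
N=S^2-ss'-\frac{S}{K(l)}\Big(\frac{s\,\mathbf l\cdot\mathbf k}{K(k)}+\frac{s'\,\mathbf l\cdot\mathbf k'}{K(k')}\Big)-\frac{ss'\,\mathbf k\cdot\mathbf k'}{K(k)K(k')}+o(\Gamma^2).
$$

Taking $(\mathbf k,\mathbf k')=(\mathbf k_1,\mathbf k_2)$ and $(-\mathbf k_2,\mathbf k_1+\mathbf k_2)$ gives the two formulae in (4.8).

## Appendix C. Existence of regular drives

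*Proof of Proposition 2(a).* By analyticity, the accumulation points of the set of marginal wavenumbers form an open and closed subset of $(0,\infty)$. By Lemma 1 this subset is empty, and there are finitely many marginal wavenumbers $k_1,\dots,k_d$. Let $k_1$ be the chosen one. The marginal multipliers are real, so after doubling the period they all equal $+1$. Let $\varphi_j(k),\psi_j(k)$ be the continued eigenvectors.

Take $G$ so large that $r'>0$ on an interval containing all the $k_j$. Form a pulse from $d+3$ stages of gravity $-G$, each of length $T$, separated by impulses $\tau_0,\dots,\tau_{d+1}$. Add fixed pulses from Lemma 3 at both ends. Choose $\tau_0$ to make the total integral zero.

Near $k_j$, the transmission $t(k)=\psi_jM\varphi_j$ is

$$
t=Te^{(d+3)s(k)T}\Big[w_j(k)\prod_{i=1}^{d+1}\big(1-\tau_ir(k)\big)+O(1/T)\Big],
$$

where $w_j\neq0$ and the estimate can be differentiated.

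Let $\hat t$ be the leading term in the bracket. Consider the point $\tau_i=1/r(k_i)$ for $i\le d$, with $\tau_{d+1}=0$. There $\hat t$ has a simple zero at each $k_j$. The map

$$\tau\mapsto\big(\hat t(k_1),\dots,\hat t(k_d),\hat t'(k_1)\big)$$

has a triangular Jacobian with non-zero diagonal. So for large $T$ we can arrange

$$t(k_1)=-1,\qquad t'(k_1)\ne0,\qquad t(k_j)=0\quad(j\ge2),$$

with $t(k_1)$ and $t'(k_1)$ independently adjustable. This persists when the impulses are replaced by narrow pulses.

Now follow this pulse by $n$ periods of the original drive. For large $n$, all wavenumbers outside a small neighbourhood of $k_1$ are stable. Inside it there is a simple dominant multiplier $\Lambda<0$, with

$$\log|\Lambda|=n\ell(k)+h_n(k),\qquad h_n\to\log|t|\ \text{ in }C^2 .$$

Here $\ell\sim-c(k-k_1)^{2i}$ for some integer $i\ge1$.

At a stationary point, $n\ell'=-h_n'$ is bounded and bounded away from zero. So $k\to k_1$ with $k\ne k_1$, and $n\ell''=-|h_n'\ell''/\ell'|\to-\infty$. Every stationary point is therefore a non-degenerate maximum, and there is exactly one.

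The maximum value tends to $\log|t(k_1)|$, so a small change of $\tau$ makes it zero. The independent adjustment of $t$ and $t'$ gives condition 3. ∎

*Proof of Proposition 2(b).* Fix $\bar k>0$. We construct a drive satisfying the hypothesis of (a), with a non-empty set of marginal wavenumbers below $\bar k$. It has three stages:

1. gravity $-\epsilon$ for a time $T$, where $0<\epsilon<B\bar k^2$;
2. gravity $\Gamma>1$ for a time $T'=(1+\epsilon)T/(\Gamma-1)$;
3. gravity $1$ for a time $T''$.

The mean of $f$ is zero. Once $\epsilon$ and $\Gamma$ are fixed, Lemma 1 confines attention to a compact range of $k$. On this range the last two stages have uniformly bounded propagators.

*At most one multiplier is undamped.* Use the norm $Bk^2|\zeta|^2+\|u\|^2$. The symmetric part of the first generator differs from $\operatorname{diag}(0,-\mathcal S)$ by at most $\tfrac12\epsilon\sqrt{h/B}$. For small $\epsilon$, its two largest eigenvalues therefore sum to at most $-c$, and areas contract at this rate.

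The product of the two largest multipliers is thus $O(e^{-cT})$, uniformly in $T''$. Also, for $k\ge\bar k$ the first stage is stable, so these wavenumbers are stable for large $T$.

*The drive can be unstable.* Put $T''=0$ and fix $k$ with $Bk^2<\epsilon$. Let $s,e,e^*,r,D$ refer to the first stage, and let $L_2$ generate the second. Then (3.1) holds with $\Lambda=e^{sT}$ and $t(T')=e^*e^{T'L_2}e$. The two generators differ by a rank-one term, so the Laplace transform of $t$ is

$$
\frac1{z-s}-\frac{(\Gamma+\epsilon)\,r\,D(z)}{(z-s)^2\,[D(z)+\Gamma+\epsilon]} .
$$

The field $p$ slips at the bottom, so it is not an eigenvector of $\mathcal S$. Hence $Y_k$ has two consecutive poles $-a_2<-a_1$, and between them it takes every real value. So $z+(\Gamma+Bk^2)Y_k(z)$ has a zero between them, and this zero is a pole of the transform.

It follows that $|t(T')|\ge e^{-a_2T'}$ along a sequence $T'\to\infty$. Since $a_2$ does not depend on $\Gamma$, we can fix $\Gamma$ so that $a_2T'<sT/4$. Then (3.1) gives instability along this sequence.

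Fix such a large $T$. The drive is unstable for $T''=0$ and stable for large $T''$. At some intermediate value the largest multiplier over all $k$ has modulus exactly one. Part (a) now applies. ∎
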